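# A short proof that partially punctual metric temporal logic is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madnani, Krishna and Pandya proved that metric temporal logic is decidable over finite timed words if punctual intervals occur only in future modalities or only in past modalities. They did so by reducing it to the future fragment. We give a much shorter reduction. An inclusion-minimal set of witnesses for a non-punctual "since" is automatically sparse. If this set is coloured cyclically, every witness is the most recent position of its colour whenever it is needed, and a future formula can check this. One construction covers all non-punctual intervals, for both strictly and weakly monotonic time.

## 1. The theorem

A *timed word* over a finite set $\Sigma$ of propositions is a sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with $n\ge1$, letters $\sigma_i\subseteq\Sigma$, and real times $0\le\tau_1\le\dots\le\tau_n$. It is *strictly monotonic* if the times are distinct.

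Formulas are built from propositions and $\top$ using Boolean connectives, $\mathsf U_I$ and $\mathsf S_I$. Here $I$ is an open, half-open or closed interval with endpoints $l\in\mathbb N$ and $u\in\mathbb N\cup\{\infty\}$. It is *non-punctual* if $l<u$. The semantics is that of [1]:

- $\alpha\,\mathsf U_I\,\beta$ holds at $i$ if some $j>i$ satisfies $\beta$, with $\tau_j-\tau_i\in I$ and $\alpha$ true at all positions strictly between $i$ and $j$.
- $\alpha\,\mathsf S_I\,\beta$ holds at $i$ if some $j<i$ satisfies $\beta$, with $\tau_i-\tau_j\in I$ and $\alpha$ true at all positions strictly between $j$ and $i$.

A word satisfies a formula if its first position does. An omitted interval is $[0,\infty)$. We write $\Diamond_I\theta=\top\,\mathsf U_I\,\theta$ and $\mathsf G\theta=\theta\wedge\neg\Diamond\neg\theta$. If $J$ is a finite union of intervals, $\alpha\,\mathsf U_J\,\beta$ abbreviates the corresponding disjunction.

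A *future formula* contains no $\mathsf S$. In $\mathsf{MTL}[\mathsf U_I,\mathsf S_{np}]$ every $\mathsf S$ has a non-punctual interval, and in $\mathsf{MTL}[\mathsf U_{np},\mathsf S_I]$ every $\mathsf U$ does. The union of these two fragments is *partially punctual MTL*, or $\mathsf{PMTL}$.

For a set $X$ of fresh propositions, an *$X$-labelling* of a word adds elements of $X$ to its letters and changes nothing else.

**Theorem 1** (Madnani, Krishna and Pandya [1]).

(a) *From $\varphi\in\mathsf{MTL}[\mathsf U_I,\mathsf S_{np}]$ one can compute a set $X$ and a future formula $\psi$ such that a timed word satisfies $\varphi$ if and only if some $X$-labelling of it satisfies $\psi$.*

(b) *Satisfiability of $\mathsf{PMTL}$ is decidable over finite strictly monotonic timed words, and also over all finite timed words.*

In [1] letters must be nonempty, which is enforced by conjoining $\mathsf G\bigvee\Sigma$ to $\psi$. Part (a) is then exactly the reduction "modulo simple projections" of [1, Theorem 2]. Since this conjunct forbids extra positions, it also gives the reduction "modulo oversampled projections" of [1, Theorem 1].

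We use one external result, on which [1] also rests. It is the past-free special case of (b).

**Theorem OW** (Ouaknine and Worrell [3]). *Satisfiability of future formulas over finite timed words is decidable.*

Their theorem is stated for a finite alphabet of events. We take the alphabet $2^\Sigma$ and read a proposition as the disjunction of the letters containing it.

## 2. Previous proofs and what is new

**The original proofs.** The paper [1], which has a precursor in [2], first rewrites $\mathsf S_I$ using an untimed "since" and timed unary past modalities. It eliminates the untimed, unbounded and bounded modalities separately. For the bounded ones it classifies the positions where the modality fails into three kinds of region, and marks these regions in one of two ways:

- by inserting region endpoints and integer time points, using eight families of formulas;
- by intersecting approximations of the regions, using a further three-way case split and nine families of formulas.

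Both constructions are written for intervals $[l,u)$, with amendments for $l=0$.

**Other routes.** Krishna, Madnani, Nag and Pandya [4] extend decidability to a more expressive logic with freeze quantifiers. One can also obtain (b) by translating the past modalities into timed automata and applying the model-checking theorem of [3]. This moves the work into the translation of non-punctual modalities [5, 6, 7]. The recent translation of Ho et al. [7] goes through Pnueli modalities and networks of component automata. For non-punctual future modalities, Bouyer, Srivathsan and Vishwanath [8] give a simpler method, based on a transition system of timed obligations with rules for merging and deleting them.

**What is new.** The contribution is the proof in Section 3, which consists of one combinatorial lemma and five one-line formulas. We choose a minimal set of witnesses for the whole word at once. The formula never has to compute this set or verify its minimality, so no regions, merging rules or automata are needed. The binary modality $\mathsf S_I$ is eliminated directly, by the same formulas for every non-punctual $I$, including $[0,\infty)$.

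Section 4 is not needed for Theorem 1. It shows that the same lemma also gives the linear size bound that [1] obtains with oversampling.

**Borrowed ideas.** That non-punctuality allows boundedly many witnesses to suffice at any one time goes back to Alur, Feder and Henzinger [5], and underlies [6, 7, 8]. Our cyclic colouring is akin to the use of components in a fixed order in [7]. Representing clocks by extra propositions goes back to Wilke [9]. Naming subformulas, reversing words and relativising formulas are standard steps, also used in [1].

## 3. The proof

Fix a formula $\alpha\,\mathsf S_I\,\beta$ whose interval has endpoints $l<u$. Put

$$K=2\Big\lfloor \frac{u}{u-l}\Big\rfloor+2\quad\text{if }u<\infty,\qquad\qquad K=2\quad\text{if }u=\infty .$$

### 3.1 A minimal set of witnesses is sparse

Fix a timed word. Say that $j$ *serves* $i$ if $j<i$, $\beta$ holds at $j$, $\alpha$ holds strictly between $j$ and $i$, and $\tau_i-\tau_j\in I$. Thus $\alpha\,\mathsf S_I\,\beta$ holds exactly at the served positions.

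A *cover* is a set $W$ of positions such that every served position is served by a member of $W$. The set of all positions is a finite cover, so there is an inclusion-minimal cover. Each member of a minimal cover serves some position that no other member serves. In particular, each member satisfies $\beta$.

**Lemma 2.** *Let $W$ be a minimal cover.*

(a) *If $x<y<z$ are in $W$ and $\alpha$ holds at all positions in $(x,y]$, then $u<\infty$ and $\tau_z-\tau_x\ge u-l$.*

(b) *If $j\in W$ serves $i$, then at most $K$ members of $W$ lie in $[j,i)$.*

*Proof.* (a) Take a position $i$ served by $y$ and by no other member of $W$. Then $\alpha$ holds throughout $(x,i)$, and

$$\tau_i-\tau_z\ \le\ \tau_i-\tau_y\ \le\ \tau_i-\tau_x ,$$

with the middle term in $I$. Since $x$ does not serve $i$, the right-hand term is outside $I$. Hence $u<\infty$ and $\tau_i-\tau_x\ge u$. Since $z$ does not serve $i$, either $z\ge i$ or the left-hand term is outside $I$. In both cases $\tau_i-\tau_z\le l$. Subtracting gives the claim.

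(b) Since $\alpha$ holds throughout $(j,i)$, part (a) applies to any three members of $W$ in $[j,i)$. If there were $K+1$ such members, we would get $u<\infty$ and $\tau_i-\tau_j\ge\frac K2(u-l)>u$. This contradicts $\tau_i-\tau_j\in I$. ∎

Colour the members of $W$ from left to right with $1,2,\dots,K,1,2,\dots$. By (b):

$$\text{if } j\in W \text{ serves } i,\text{ then } j \text{ is the last position of its colour before } i. \tag{$*$}$$

### 3.2 Defining "since" by a future formula

Assume now that $\alpha$ and $\beta$ are future formulas. Take fresh propositions $p$ and $r_c,q_c$ for $1\le c\le K$. The proposition $p$ will name $\alpha\,\mathsf S_I\,\beta$. The proposition $r_c$ marks the witnesses of colour $c$, and $q_c$ claims "the last $r_c$ before me serves me".

Let $\bar I=[0,\infty)\setminus I$, a union of at most two intervals, and let $N_c=(\neg r_c)\,\mathsf U\,q_c$. Let $\Delta$ be the conjunction of the following future formulas, with (3)–(5) taken for every $c$:

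$$
\begin{aligned}
&(1)\quad \mathsf G\big(\beta\to\neg(\alpha\,\mathsf U_I\,\neg p)\big)\\
&(2)\quad \mathsf G\big(p\to (q_1\vee\dots\vee q_K)\big)\\
&(3)\quad \neg q_c\wedge(N_c\to r_c)\\
&(4)\quad \mathsf G\big(N_c\to (r_c\vee\alpha)\big)\\
&(5)\quad \mathsf G\big(r_c\to(\beta\wedge\neg((\neg r_c)\,\mathsf U_{\bar I}\,q_c))\big).
\end{aligned}
$$

**Lemma 3.** *In every word satisfying $\Delta$, the proposition $p$ holds exactly where $\alpha\,\mathsf S_I\,\beta$ does. Every timed word has a labelling by the fresh propositions that satisfies $\Delta$.*

*Proof.* Suppose a word satisfies $\Delta$. Formula (1) says precisely that every served position carries $p$.

Conversely, let $p$ hold at $i$. By (2), some $q_c$ holds at $i$, and $i>1$ by (3). Let $j$ be the last position before $i$ carrying $r_c$, or $j=1$ if there is none. Then $N_c$ holds throughout $[j,i)$, so by (3) the position $j$ carries $r_c$ in either case. By (4), $\alpha$ holds throughout $(j,i)$. By (5), $\beta$ holds at $j$ and $\tau_i-\tau_j\in I$. Thus $j$ serves $i$.

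For the second claim, take any word and colour a minimal cover $W$ as above. Put $p$ at the served positions and $r_c$ at the members of $W$ of colour $c$. Put $q_c$ at $i$ exactly when the last $r_c$-position before $i$ exists and serves $i$. Then (1) holds, and (2) holds by $(*)$. Moreover, $q_c$ fails at position 1, and $r_c$ implies $\beta$.

To check the rest of (3)–(5), suppose $N_c$ holds at $k$. Take any $i>k$ carrying $q_c$ with no $r_c$ in $(k,i)$. The last $r_c$-position $j$ before $i$ serves $i$, and $j\le k$.

- If $k=j$, then $r_c$ holds at $k$ and $\tau_i-\tau_k\in I$.
- If $j<k$, then $k\ne1$, $\alpha$ holds at $k$, and $r_c$ fails at $k$.

In both cases the requirements of (3)–(5) at $k$ are met. ∎

### 3.3 Proof of Theorem 1

(a) Choose a subformula $\alpha\,\mathsf S_I\,\beta$ of $\varphi$ in which $\alpha$ and $\beta$ are future formulas. Replace it by a fresh $p$, and conjoin its $\Delta$ to the whole formula. By Lemma 3, a word satisfies the old formula if and only if some labelling of it satisfies the new one. The new formula has one fewer occurrence of $\mathsf S$. Repeat until none remains.

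(b) For $\mathsf{MTL}[\mathsf U_I,\mathsf S_{np}]$, apply (a) and Theorem OW. To restrict to strictly monotonic words, conjoin $\mathsf G\neg\Diamond_{[0,0]}\top$.

For $\varphi\in\mathsf{MTL}[\mathsf U_{np},\mathsf S_I]$, let $\varphi^R$ be obtained by exchanging $\mathsf U$ and $\mathsf S$. Let the reversal $\rho^R$ of a word have $(\sigma_i,\tau_n-\tau_i)$ at position $n+1-i$. By induction on formulas, $\varphi$ holds at $i$ in $\rho$ if and only if $\varphi^R$ holds at $n+1-i$ in $\rho^R$. Reversal preserves strict monotonicity. Every word is a reversal up to a shift of its times, which no formula detects. So $\varphi$ is satisfiable if and only if $\mathsf G(\neg\Diamond\top\to\varphi^R)$ is, and this formula belongs to $\mathsf{MTL}[\mathsf U_I,\mathsf S_{np}]$. ∎

**Size.** Each step in (a) moves $\alpha$ and $\beta$ into a conjunct $\Delta$, where they occur $K+1$ times and are never touched again. If $C$ is the largest finite constant in $\varphi$, then $K\le2C+2$, so $|\psi|=O((C+1)|\varphi|)$. As with the simple-projection reduction of [1], this is exponential when constants are written in binary.

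## 4. Supplement: linear size with oversampling

The paper [1] also shows that a linear-size reduction exists if positions may be inserted. We recover this from Lemma 2.

Let $\rho$ be a word over $\Sigma$ with nonempty letters. An *oversampling* of $\rho$ is obtained by taking an $X$-labelling and inserting, between its first and last positions, new positions whose letters are nonempty subsets of $X$.

**Theorem 4.** *From $\varphi\in\mathsf{MTL}[\mathsf U_I,\mathsf S_{np}]$ one can compute a future formula $\psi$ of size $O(|\varphi|+|\Sigma|)$, with constants in binary, such that:*

- *every model of $\psi$ is an oversampling of a model of $\varphi$;*
- *every model $\rho$ of $\varphi$ with nonempty letters has an oversampling that satisfies $\psi$ and is strictly monotonic if $\rho$ is.*

Call a word *dense* if consecutive times differ by at most 1. In a dense word, a past window can be inspected from a position just before it, much as in continuous time (compare [10]).

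**Lemma 5.** *Over dense words, Lemma 3 holds with a future formula $\Delta'$ that has a bounded number of connectives and of copies of $\alpha$ and $\beta$, independently of $I$.*

*Proof.* If $u=\infty$ or $l\le1$, then $K\le6$, and we take $\Delta'=\Delta$. Otherwise put

$$d=u-l,\qquad E=[l-1,l]\setminus I,\qquad L=[u,u+1]\setminus I,\qquad I'=I\cup[u,\infty).$$

Use Lemma 3, with $K=2$, to define a fresh proposition $p'$ as $\alpha\,\mathsf S_{I'}\,\beta$. Take further fresh propositions $t_1,\dots,t_6$. Let $\Delta'$ be the conjunction of this definition, formula (1), and

$$
\begin{aligned}
&(6)\quad \mathsf G\big(p\to (p'\wedge(t_1\vee\dots\vee t_6))\big)\\
&(7)\quad \mathsf G\big(\Diamond_L t_c\to\Diamond_{[0,d+1]}(\beta\wedge\neg\Diamond_E t_c)\big)\qquad(1\le c\le 6).
\end{aligned}
$$

*Correctness of $p$.* Suppose a dense word satisfies $\Delta'$. By (1), served positions carry $p$. Conversely, let $p$ hold at $i$. By (6), some $t_c$ holds at $i$, and some $x<i$ witnesses $\alpha\,\mathsf S_{I'}\,\beta$ at $i$.

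Call a position $s$ *old* if $\tau_i-\tau_s$ exceeds every element of $I$. If $x$ is not old, it serves $i$. Otherwise let $s$ be the last old position, so that $x\le s<i$. Since $s+1$ is not old, density gives $\tau_i-\tau_s\in L$.

By (7), some $j>s$ with $\tau_j-\tau_s\le d+1$ satisfies $\beta\wedge\neg\Diamond_E t_c$. Then $\tau_i-\tau_j\ge l-1>0$, so $j<i$ and $\tau_i-\tau_j\notin E$. As $j$ is not old, it follows that $\tau_i-\tau_j\in I$. Finally, $\alpha$ holds throughout $(j,i)$ because $j>x$. Thus $j$ serves $i$.

*Existence of a labelling.* Put $p$ at the served positions, and satisfy the definition of $p'$ by Lemma 3. Take a minimal cover $W$ for $\top\,\mathsf S_I\,\beta$ and colour it cyclically with six colours. By Lemma 2(a), distinct members of the same colour are at least $3d>d+1$ apart in time. Put $t_c$ at $i$ exactly when $\tau_i-\tau_w\in I$ for some $w\in W$ of colour $c$. Then (1) and (6) hold.

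For (7), let $t_c$ hold at $i$ because of $w$, and let $\tau_i-\tau_s\in L$. Then $0<\tau_w-\tau_s\le d+1$, and $\beta$ holds at $w$. It remains to show that $\neg\Diamond_E t_c$ holds at $w$. If $t_c$ holds at $i'$ because of $w'$, then $\tau_{i'}-\tau_w$

- lies in $I$ if $w'=w$,
- exceeds $l$ if $w'>w$,
- is less than $u-(d+1)=l-1$ if $w'<w$.

So it never lies in $E$. ∎

*Proof of Theorem 4.* Take a fresh proposition $e$ for the inserted positions. Obtain $\varphi^\circ$ from $\varphi$ by recursively replacing $\alpha\,\mathsf U_I\,\beta$ with $(e\vee\alpha^\circ)\,\mathsf U_I\,(\neg e\wedge\beta^\circ)$, and likewise for $\mathsf S_I$. By induction, $\varphi^\circ$ holds at a position without $e$ if and only if $\varphi$ holds there once all $e$-positions are deleted. Consider

$$\varphi^\circ\ \wedge\ \mathsf G\Big(e\leftrightarrow\neg\bigvee\Sigma\Big)\ \wedge\ \neg e\ \wedge\ \mathsf G(e\to\Diamond\top)\ \wedge\ \mathsf G\neg\big((\neg\top)\,\mathsf U_{(1,\infty)}\top\big).$$

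Its models are exactly the dense oversamplings, with $X=\{e\}$, of the models of $\varphi$ with nonempty letters. Every such model of $\varphi$ has a dense oversampling: subdivide each gap longer than 1. This preserves strict monotonicity.

Now eliminate $\mathsf S$ as in Section 3.3, using Lemma 5 in place of Lemma 3. This is valid because the last conjunct, which enforces density, is never changed. Each symbol is copied a bounded number of times. Each interval gives rise to boundedly many intervals, whose finite endpoints exceed its own largest finite endpoint by at most 1. The size is therefore linear. ∎
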